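\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\A{\mathcal A}
\def\ep{\varepsilon}
\def\sing{{\rm sing}}

\begin{document}

\title[Entropic limit theorems for stationary sequences]
{The entropic central limit theorem and Berry--Esseen bounds
for stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Central limit theorems in total variation and in relative entropy are proved
for absolutely regular stationary sequences. We give necessary and sufficient
conditions for convergence and, under stronger hypotheses, the exact rates
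$n^{-1/2}$ and $n^{-1}$. No Markov structure is assumed, and no noise is added
to the summands.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $(X_k)_{k\in\Z}$ be a strictly stationary sequence of real random
variables with $\E X_0=0$ and $\E X_0^2<\infty$. Put
$$
S_n=X_1+\dots+X_n,\qquad B_n=\E S_n^2,\qquad f_n(t)=\E\,e^{itS_n},
$$
and assume throughout that $B_n\to\infty$. Let $F_n$ be the law of
$S_n/\sqrt{B_n}$, and let $\Phi$ be the standard normal law, with density
$\varphi$. Many weak dependence conditions imply that $F_n\to\Phi$ weakly,
see [I-L], [R]. We study two stronger distances: the total variation
$\|F_n-\Phi\|_{\rm TV}$ and the relative entropy
$$
D(S_n)=\tfrac12\log(2\pi eB_n)-h(S_n).
$$
Here $h=-\int p\log p$ is the entropy of a law with density $p$. Pinsker's
inequality gives $\|F_n-\Phi\|_{\rm TV}^2\le 2D(S_n)$.

For independent summands both distances are well understood. Prokhorov [P]
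proved convergence in total variation as soon as some $S_m$ has an absolutely
continuous component. Barron [Ba] proved that $D(S_n)\to0$ as soon as some
$S_m$ has finite entropy. The rate $n^{-1/2}$ in total variation goes back to
Sirazhdinov and Mamatov [S-M]. The rate $1/n$ in entropy was obtained under a
Poincar\'e inequality in [A-B-B-N] and [J-B]; see [D-W-X] and [M] for recent
multidimensional versions. Bobkov, Chistyakov and G\"otze obtained this rate
under moment and entropy conditions alone, with the exact constant in the
i.i.d.\ case [B-C-G1] and as a Berry--Esseen bound for non-identically
distributed summands [B-C-G2].

All these proofs use the fact that the law of $S_n$ is a convolution, and much
less is known without it. The entropy method was applied to dependent
variables by Carlen and Soffer [C-S]. Johnson [J] obtained entropic
convergence for mixing sequences perturbed by independent normal noise, which
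smooths $S_n$ at the scale $\sqrt n$. Functionals of Gaussian fields can be
treated by Malliavin calculus [N-P-S]. For distribution functions, Tikhomirov
[T] proved the rate $n^{-1/2}\log^2n$ under exponential strong mixing. The
Edgeworth expansions of G\"otze and Hipp [G-H] require in addition an
approximate Markov property and a conditional Cram\'er condition.

The difficulty with mixing alone is that it can be used only after some
summands are deleted. Deleting even one summand may change the density of
$S_n$ completely. Example 11.4 shows that, for this reason, the bounds of
[B-C-G2] fail already for 1-dependent triangular arrays. We show that the
theory nevertheless extends to stationary sequences.

Let $\beta(g)$ be half the total variation distance between the joint law of
$(X_k)_{k\le0}$ and $(X_k)_{k>g}$ and the product of their laws. The sequence
is {\it absolutely regular} if $\beta(g)\to0$. Let $P_m$ be the conditional law
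of $S_m$ given the past $(X_k)_{k\le0}$, and let $\sing(P_m)$ be the mass of
its singular part. Convergence in total variation clearly implies that
\begin{equation}\label{nec}
F_n\to\Phi\ \text{ weakly},\qquad\text{and}\qquad
f_n(t)\to0\ \text{ for every fixed } t\ne0 .
\end{equation}

\begin{theorem}\label{T1}
Let $\beta(n)\to0$ and $\inf_m\E\,\sing(P_m)=0$. Then
$\|F_n-\Phi\|_{\rm TV}\to0$ if and only if \eqref{nec} holds.
\end{theorem}

\begin{theorem}\label{T2}
Let $\sum_n\beta(n)/n<\infty$ and $\E\,h(P_m)>-\infty$ for some $m$. Then
$D(S_n)\to0$ if and only if \eqref{nec} holds.
\end{theorem}

For i.i.d.\ summands, \eqref{nec} follows from the other hypotheses, and these
are exactly the theorems of Prokhorov and Barron. For $m=1$ the entropy
condition says that the sequence has a finite entropy rate. The second half of
\eqref{nec} is automatic unless the law of $X_0$ given all the other variables
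is almost surely discrete (Section 4). The mixing condition in Theorem 1.2 is
nearly optimal. It holds when $\beta(n)=O((\log n)^{-1-\ep})$, while the
theorem is false with $\beta(n)=O(1/\log n)$ (Example 11.1).

We turn to rates. Let $Q_n$ be the conditional law of $S_n$ given
$(X_k)_{k\notin[1,n]}$, let $q_n$ be its density, and put
$$
\delta(n)=\E\int q_n(s)\log^+\frac{q_n(s)}{n}\,ds .
$$
We set $\delta(n)=\infty$ if $Q_n$ is not almost surely absolutely continuous.
The notation $O(n^{-\infty})$ means $O(n^{-A})$ for every $A$.

\begin{theorem}\label{T3}
Let $X_0$ have moments of all orders, and let
$\beta(n)+\delta(n)=O(n^{-\infty})$. Put $\sigma^2=\sum_{j}\E X_0X_j$ and
$\kappa=\sum_{j,k}\E X_0X_jX_k$, with sums over all integers. Then
\begin{align}
\|F_n-\Phi\|_{\rm TV}&=\frac{1+4e^{-3/2}}{3\sqrt{2\pi}}\,
\frac{|\kappa|}{\sigma^3\sqrt n}+o\Big(\frac1{\sqrt n}\Big),\label{tv}\\
D(S_n)&=\frac{\kappa^2}{12\,\sigma^6\,n}+o\Big(\frac1n\Big).\label{ent}
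\end{align}
\end{theorem}

If $X_0$ has a bounded conditional density given the other variables, or more
generally if some $q_m$ is bounded, then $\delta(n)=0$ for large $n$. For
i.i.d.\ summands with finite entropy, $\delta(n)$ is exponentially small
(Section 10). Under dependence, finite entropy is not enough for
\eqref{ent}, and neither is a bounded density given the past (Examples 11.2
and 11.3). We have not tried to minimize the number of moments. In this
respect Theorem 1.3 asks for more than the i.i.d.\ results, where four moments
suffice.

The proof of Theorem 1.3 uses stationarity in place of independence. The law
of $S_n$ does not change when the window of summation slides. Averaging over
its positions represents this law as the mean of a random convolution, one
factor of which is the occupation measure of a walk. This is a form of van der
Corput's shifting device. Combined with a Bessel-type inequality, it gains
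exactly the factor $1/n$ at high frequencies. Among the other ingredients,
Section 4 is close to Berbee's loss of memory theorems [Be], and Section 6
follows Stein [St] and Tikhomirov [T]. The passage to a truncated density is
modelled on [B-C-G2].

\vskip3mm
{\it Contents}
\vskip1mm

1. Introduction.

2. General bounds for conditional distributions.

3. Smoothing at a large fixed scale.

4. Asymptotic translation invariance.

5. Proofs of Theorems 1.1 and 1.2.

6. Edgeworth-type approximation at low frequencies.

7. Gaussian domination of conditional densities.

8. Square summability of characteristic functions.

9. Averaging over sliding windows.

10. Proof of Theorem 1.3 and its refinement.

11. Examples.

\section{{\bf General Bounds for Conditional Distributions}}

We assume $\beta(n)\to0$ from now on. Measures are identified with their
densities, $\|\cdot\|$ is the total variation (or $L^1$) norm, and
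$\hat\mu(t)=\int e^{its}d\mu(s)$. For a kernel $K$ we write
$K_r(s)=K(s/r)/r$. Let $\mu_n$ be the law of $S_n$, and let $\gamma_n$ be the
centered normal law with variance $B_n$. For $I\subset\Z$ put
$S_I=\sum_{k\in I}X_k$ and $\F_I=\sigma(X_k:k\in I)$, and let
$\G_n=\F_{\Z\setminus[1,n]}$. Constants $C$ may depend on the law of the
sequence and on fixed exponents.

\begin{lemma}\label{mix}
Let $I$ be an interval, and let $J$ consist of indices at distance more than
$g$ from $I$. The joint law of $(X_k)_{k\in I}$ and $(X_k)_{k\in J}$ is within
$6\beta(g)$, in norm, of the product of their laws. Consequently, if $U$ is
$\F_I$-measurable and $V$ is $\F_J$-measurable, then
$$
|\E UV-\E U\,\E V|\le C\beta(g)^{1/2}\|U\|_4\|V\|_4 .
$$
\end{lemma}

\begin{proof}
Decouple the left part of $J$ from the rest, decouple the right part from $I$,
and then restore the dependence between the two parts of $J$. Each step costs
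at most $2\beta(g)$. The second assertion follows from Cauchy's inequality.
\end{proof}

For $n\ge m$, the measure $Q_n$ is the conditional mean, given $\G_n$, of the
translate of $Q_m$ by $S_n-S_m$. Similarly, conditioning on the variables that
precede the last $m$ summands represents $\mu_n$ as the mean of a random
translate of $P_m$. Jensen's inequality therefore gives
\begin{equation}\label{mono}
\Psi(\mu_n)\le\E\,\Psi(Q_n)\le\E\,\Psi(Q_m),\qquad
\Psi(\mu_n)\le\E\,\Psi(P_m)\qquad(n\ge m)
\end{equation}
for the convex translation invariant functionals $\Psi$ used below, such as
$\Psi(P)=\|P*\psi\|$ and $\Psi(P)=-h(P)$.

Finally, if $K\in L^1$ and $\int K=1$, every probability measure $P$ satisfies
\begin{equation}\label{small}
\limsup_{r\to0}\|P-P*K_r\|\le(1+\|K\|)\,\sing(P).
\end{equation}

\section{{\bf Smoothing at a Large Fixed Scale}}

In this section we assume that $F_n\to\Phi$ weakly. We show that a noise whose
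size does not grow with $n$ is enough to bring $\mu_n$ close to $\gamma_n$ in
norm. Put
$$
\omega(r)=\inf_{g\ge1}\big(2\beta(g)+2g\,\E|X_0|/r\big),
$$
so that $\omega(r)\to0$ as $r\to\infty$.

\begin{lemma}\label{add}
For all integers $a,b\ge0$,
$$
\|(\mu_{a+b}-\mu_a*\mu_b)*\varphi_r\|\le\omega(r),\qquad
|f_{a+b}(t)-f_a(t)f_b(t)|\le\omega(1/|t|).
$$
Moreover, $B_{a+b}\sim B_a+B_b$ as $a+b\to\infty$.
\end{lemma}

\begin{proof}
Delete the last $\min(a,g)$ summands of $S_a$, both in $S_{a+b}$ and in the sum
of independent copies of $S_a$ and $S_b$. A shift by $y$ moves $\varphi_r$ by
at most $|y|/r$ in norm, so each deletion costs at most $g\,\E|X_0|/r$. The two
resulting laws are within $2\beta(g)$ of each other. This proves the first
bound, and the second is proved in the same way.

Now take $t^{-2}=B_a+B_b+B_{a+b}$, so that $t\to0$. For $k=a,b,a+b$ we have
$f_k(t)-e^{-B_kt^2/2}\to0$. This follows from weak convergence when $k$ is
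large, and it is trivial when $k$ is bounded. Hence
$(B_{a+b}-B_a-B_b)t^2\to0$.
\end{proof}

\begin{proposition}\label{large}
For every $\ep\in(0,\frac1{48}]$ there are $r$ and $m$ such that
$$
d_n:=\|(\mu_n-\gamma_n)*\varphi_r\|\le24\,\ep\qquad(n\ge m).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{add}, if $m$ is large then $B_n\ge B_m/2$ for all $n\ge m$, and
$B_n\le3B_m$ for $m\le n\le2m$. Put $r=\ep\sqrt{B_m}$. Convolution with a fixed
normal density turns weak convergence into convergence in norm. Hence we may
choose $m$ so large that $\omega(r)\le\ep$, that $d_n\le\ep$ for
$m\le n\le2m$, and that
$$
\|(\mu_a-\gamma_a)*\gamma_b\|\le\ep,\qquad
\|\gamma_a*\gamma_b-\gamma_{a+b}\|\le\ep\qquad(a,b\ge m,\ |a-b|\le1).
$$

Let $\psi=\varphi_r-\varphi_r*\varphi_r$. For $n\ge m$ we have
$\|\gamma_n*\psi\|\le r/\sqrt{B_n}\le2\ep$. By Lemma \ref{add},
$$
\|\mu_n*\psi\|\le2\omega(r)+\|\mu_m*\psi\|\le2\ep+2d_m+2\ep\le6\ep .
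$$
Thus $d_n\le8\ep+\|(\mu_n-\gamma_n)*\varphi_r*\varphi_r\|$. For $n>2m$ put
$a=[n/2]$, $b=n-a$, and write
\begin{align*}
\mu_n-\gamma_n={}&(\mu_a-\gamma_a)*(\mu_b-\gamma_b)+(\mu_n-\mu_a*\mu_b)\\
&+(\mu_a-\gamma_a)*\gamma_b+\gamma_a*(\mu_b-\gamma_b)
+(\gamma_a*\gamma_b-\gamma_n).
\end{align*}
Giving one factor $\varphi_r$ to each factor of the first term, we get
$d_n\le d_ad_b+12\ep$. Since $(24\ep)^2\le12\ep$, the claim follows by
induction.
\end{proof}

\section{{\bf Asymptotic Translation Invariance}}

Let $\Delta_m$ be the difference of two copies of $S_m$ which are
conditionally independent given $\G_m$. Let $\Gamma$ be the closed subgroup of
$\R$ generated by the supports of all the $\Delta_m$. The proof of the next
statement imitates that of the Hewitt--Savage zero-one law.

\begin{proposition}\label{inv}
Let $\psi\in L^1$ satisfy $\int\psi u=0$ for every $u\in L^\infty$ that is
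invariant under translations from $\Gamma$. Then $\E\,\|Q_n*\psi\|\to0$.
\end{proposition}

\begin{proof}
By \eqref{mono}, the sequence decreases to a limit $c$. For $I=[-n,n]$, let
$Q_I$ be the law of $S_I$ given the variables outside $I$. Choose a function
$v_n(X,y)$ of these outside variables and of $y$ such that $|v_n|\le1$ and
$v_n\cdot(Q_I*\psi)=|Q_I*\psi|$. Put $u_n(X,s)=v_n(X,S_I+s)$. Then
$\E\int u_n\psi\,ds\ge c$. Hence a weak$^*$ limit point $u$ of $(u_n)$ in
$L^\infty(\P\otimes ds)$ satisfies $\E\int u\psi\,ds\ge c$.

Fix $m$. Let $X^{(k)}$ be obtained from $X$ by resampling the coordinates in
$(k,k+m]$ conditionally on the others, and let
$\Delta^{(k)}=\sum_j(X_j-X_j^{(k)})$. Then $X^{(k)}$ has the law of $X$, and
$\Delta^{(k)}$ has the law of $\Delta_m$. For $n\ge k+m$,
$$
u_n(X,s)=u_n(X^{(k)},s+\Delta^{(k)}).
$$
Under $\P\otimes ds$ the arguments on the two sides have the same
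distribution. So the identity passes to the weak$^*$ limit.

Regard $U(X)=u(X,\cdot)$ as a random element of the unit ball of $L^\infty$,
equipped with the separable metric $d(u,v)=\int|u-v|e^{-|s|}ds$. The
translations $\tau_au=u(\cdot+a)$ act continuously, and
$d(\tau_au,\tau_av)\le e^{|a|}d(u,v)$. Since $U$ can be approximated in
probability by functions of finitely many coordinates,
$d(U(X^{(k)}),U(X))\to0$ in probability as $k\to\infty$. Therefore
$d(U,\tau_{\Delta^{(k)}}U)\to0$ in probability.

For bounded $\phi$, the variable $\E(\phi(\Delta^{(k)})\,|\,X)$ is the $k$-th
shift of a fixed bounded function of $X$. By mixing, $(U,\Delta^{(k)})$
converges in law to a pair $(U,\Delta_m)$ with independent components. For
this pair $\tau_{\Delta_m}U=U$ almost surely. The periods of $U$ form a closed
group, so almost surely they contain $\Gamma$. Thus $\int u\psi\,ds=0$, and
$c=0$.
\end{proof}

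If $Q_1$ is not almost surely discrete, then $\Gamma=\R$. In that case
Proposition \ref{inv} applies to every $\psi$ with zero integral, and it gives
$f_n(t)\to0$ for $t\ne0$. In general we have the following.

\begin{proposition}\label{mid}
If $f_n(t)\to0$ for all $t\ne0$, then $\|\mu_n*\psi\|\to0$ for every
$\psi\in L^1$ with $\int\psi=0$.
\end{proposition}

\begin{proof}
We may assume $\Gamma\ne\R$. Suppose that $e^{ita}=1$ for all $a\in\Gamma$.
Then $\E|\hat Q_n(t)|^2=\E e^{it\Delta_n}=1$, so $e^{itS_n}$ is
$\G_n$-measurable. Let $v$ be bounded by 1 and Lipschitz with constant $1/r$.
Deleting the first and last $g$ summands inside $v$ and applying Lemma
\ref{mix}, we get
\begin{equation}\label{slow}
|\E\,e^{itS_n}v(S_n)|\le|f_n(t)|+3\omega(r).
\end{equation}
If $\Gamma=\{0\}$, then $v(s)=e^{-its}$ with a small $t\ne0$ contradicts
\eqref{slow}. Hence $\Gamma=\lambda\Z$ with $\lambda>0$.

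By Proposition \ref{inv}, the seminorm
$\mathcal N(\psi)=\limsup_n\|\mu_n*\psi\|$ depends only on the periodization
$\sum_j\psi(s+j\lambda)$. It therefore defines a continuous seminorm on
$L^1(\R/\lambda\Z)$. It suffices to show that this seminorm vanishes on every
nonconstant character $e^{-its}$.

For any integer $R\ge1$, this character is the periodization of
$\psi(s)=R^{-1}e^{-its}1_{[0,R\lambda]}(s)$. For $|\phi|\le1$,
$$
\int\phi\cdot(\mu_n*\psi)=\E\,e^{itS_n}v(S_n),\qquad
v(y)=\frac1R\int_y^{y+R\lambda}\phi(s)e^{-its}ds .
$$
Here $|v|\le\lambda$ and $|v'|\le2/R$. By \eqref{slow},
$\mathcal N(\psi)\le3\lambda\,\omega(R\lambda/2)$. It remains to let
$R\to\infty$.
\end{proof}

\section{{\bf Proofs of Theorems 1.1 and 1.2}}

Only the sufficiency of \eqref{nec} has to be proved.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $r$ from Proposition \ref{large}. For any $r_0>0$,
$$
\|\mu_n-\gamma_n\|\le\|\mu_n-\mu_n*\varphi_{r_0}\|
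+\|\mu_n*(\varphi_{r_0}-\varphi_r)\|+d_n+r/\sqrt{B_n}.
$$
By \eqref{mono} and \eqref{small}, we can choose $r_0$ so that the first term
is at most $\ep$ for all large $n$. The second term tends to zero by
Proposition \ref{mid}. Hence $\limsup\|\mu_n-\gamma_n\|\le25\ep$.
\end{proof}

For Theorem 1.2 we use the maximal coupling theorem of Goldstein [Go] and
Berbee [Be], see also [R, Chapter 5]. It provides, on a larger probability
space, a copy $(X_k^*)_{k\ge1}$ of $(X_k)_{k\ge1}$ that is independent of
$(X_k)_{k\le0}$ and satisfies
$$
\P\{X_k^*\ne X_k\text{ for some }k>g\}\le\beta(g)\qquad\text{for all }g .
$$
Put $\Xi=\sum_{k\ge1}|X_k-X_k^*|$. Then $\P\{\Xi>g^2\}\le\beta(g)+2\E|X_0|/g$.
So the mixing condition of Theorem 1.2 gives $\E\log(1+\Xi)<\infty$.

\begin{proof}[Proof of Theorem \ref{T2}]
The measure $P_m$ is almost surely absolutely continuous, so
$\|\mu_n-\gamma_n\|\to0$ by Theorem 1.1. By \eqref{mono}, $D(S_n)<\infty$ for
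$n\ge m$. Let $U$ be uniform on $[0,1]$ and independent of everything else.
Put $h_r(V)=h(V+rU)$. With $H$ denoting Shannon's entropy, a direct
computation gives
\begin{equation}\label{hr}
h_r(V)=\log r+H\big([V/r+U]\ \big|\ U\big).
\end{equation}

{\it Step 1. For each integer $r\ge1$, $h_r(S_n)-h(S_n)\to0$.}
Let $r_0=2^{-j}$. The difference $h_{r_0}(V)-h(V)$ is the mutual information
of $U$ and $V+r_0U$, which is convex in the law of $V$. By \eqref{mono},
$$
0\le h_{r_0}(S_n)-h(S_n)\le\E\big(h_{r_0}(P_m)-h(P_m)\big)\qquad(n\ge m).
$$
The variable under the expectation is integrable. As $j\to\infty$ it decreases
to zero, by the lower semicontinuity of relative entropy. So the right-hand
side tends to zero.

For fixed $j$, the variable $rU$ has the law of $r_0U+r_0J$, where $J$ is
uniform on $\{0,\dots,r/r_0-1\}$. Hence $h_r(S_n)-h_{r_0}(S_n)$ is the mutual
information of $J$ and $S_n+r_0U+r_0J$. This tends to zero as $n\to\infty$,
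because $J$ takes finitely many values and fixed translates of $\mu_n$ are
asymptotically equal in norm.

{\it Step 2. Comparison with a convolution.}
Let $a=[n/2]$ and $b=n-a$. The variables
$$
V=S_{(-a,b]},\qquad V^*=S_{(-a,0]}+X_1^*+\dots+X_b^*
$$
have laws $\mu_n$ and $\mu_a*\mu_b$, and $|V-V^*|\le\Xi$. Put
$Y=[V^*/r+U]-[V/r+U]$. By \eqref{hr},
$$
h(V^*)\le h_r(V^*)\le h_r(V)+H(Y).
$$
We have $|Y|\le1+\Xi/r$. Given the two sequences, $Y\ne0$ with probability at
most $\min(1,\Xi/r)$. Since $\sum_{k\ne0}(2k)^{-2}<1$,
$$
H(Y)\le H(1_{\{Y\ne0\}})+2\,\E\min(1,\Xi/r)\log(2+2\Xi/r).
$$
This tends to zero as $r\to\infty$, uniformly in $n$. Together with Step 1 and
$B_n\sim B_a+B_b$, it yields $D(S_n)\le D(V^*)+o(1)$.

{\it Step 3. Contraction.}
Write $\mu_b=(1-\ep_b)\mu'+\ep_b\mu''$ with probability measures $\mu',\mu''$,
where $(1-\ep_b)\mu'=\min(\mu_b,\gamma_b)$. Then $\ep_b\to0$. Rescale all the
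measures by $\sqrt{B_a+B_b}$. Entropy is concave and increases under
convolution, so
$$
h(\mu_a*\mu_b)\ge(1-\ep_b)\,h(\mu_a*\mu')+\ep_b\,h(\mu_a).
$$
The densities $p$ of $\mu_a*\mu'$ are bounded by a constant $C$ and converge
to $\varphi$ in $L^1$. Fatou's lemma, applied to $p\log(C/p)$, gives
$\liminf h(\mu_a*\mu')\ge h(\varphi)$. Also $h(\mu_a)\ge-D(S_a)-C$. Hence
$$
D(S_n)\le\ep_b\,D(S_{[n/2]})+o(1).
$$
It follows that $D(S_n)$ is bounded for $n\ge m$, and then that it tends to
zero.
\end{proof}

\section{{\bf Edgeworth-type Approximation at Low Frequencies}}

In Sections 6--9 we assume that $X_0$ has moments of all orders, that
$\beta(n)=O(n^{-\infty})$, and that
\begin{equation}\label{d0}
\delta_0(n):=\E\,\|(Q_n-n\,ds)^+\|=O(n^{-\infty}).
\end{equation}
Note that $\E\,\sing(Q_n)\le\delta_0(n)\le\delta(n)$.

By Lemma \ref{mix}, the series for $\sigma^2$ and $\kappa$ converge
absolutely, $B_n=\sigma^2n+O(1)$, and $\E S_n^3=\kappa n+O(1)$. In particular
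$\sigma>0$. Put $\alpha_n=\E S_n^3/B_n^{3/2}$. We use the standard moment
bound ([Y], combined with [Se])
\begin{equation}\label{mom}
\E\max_{k\le n}|S_k|^p\le C_p\,n^{p/2}\qquad(p>2).
\end{equation}

Fix an even Schwartz function $K$ such that $0\le\hat K\le1$, $\hat K=1$ on
$[-\frac12,\frac12]$, and $\hat K=0$ outside $[-1,1]$. Put
$\psi_r=K_r-K_{2r}$, so that $\hat\psi_r$ is supported in
$\{\frac1{4r}\le|t|\le\frac1r\}$. By \eqref{d0}, some $\Delta_m$ has an
absolutely continuous component, and so $\Gamma=\R$. Proposition \ref{inv},
together with \eqref{mono} and \eqref{small}, gives
\begin{equation}\label{qual}
\E\,\|Q_n-Q_n*K_r\|\to0\qquad\text{for every fixed }r>0 .
\end{equation}

\begin{proposition}\label{low}
Fix $A>0$ and $0<\ep\le\frac13$. Uniformly for $|t|\le n^{-\ep}$, with
$u=t\sqrt{B_n}$,
\begin{align}
f_n(t)&=e^{-u^2/2}\Big(1+\frac{\alpha_n}6(iu)^3+\pi_n(u)\Big)+O(n^{-A}),
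\label{edge}\\
\E|\hat Q_n(t)|&\le C|f_n(t)|+O(n^{-A}).\label{cond}
\end{align}
Here $\pi_n$ is a polynomial of bounded degree with coefficients
$O(n^{-3/4})$.
\end{proposition}

\begin{proof}
Put $g=\lceil n^{\ep/4}\rceil$. We consider two cases together. Either
$J_0=\{k\}$ and $Y_0=X_k$, where $1\le k\le n$. Or $J_0=\Z\setminus[1,n]$ and
$Y_0$ is $\G_n$-measurable with $|Y_0|\le1$. Let $J_j$ be the
$jg$-neighbourhood of $J_0$, let $G_j=S_{J_j\cap[1,n]}$, and define
$$
Y_{j+1}=(Y_j-\E Y_j)(1-e^{-itG_{j+1}}).
$$
Then $Y_j$ is $\F_{J_j}$-measurable. By H\"older's inequality,
$\|Y_j\|_p\le C(g|t|)^j$ and $\|\partial_t^lY_j\|_p\le Cg^l$ for fixed
$j,l,p$. We have the identity
$$
\E\,Y_je^{itS_n}=f_n(t)\,\E Y_j+\E\,Y_{j+1}e^{itS_n}
+\E\,(Y_j-\E Y_j)e^{it(S_n-G_{j+1})}.
$$
By Lemma \ref{mix}, the last term and its derivatives in $t$ are
$O(n^{-\infty})$. Iterating a large fixed number $L\ge3$ of times gives
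$$
\E\,Y_0e^{itS_n}=f_n(t)\sum_{j<L}\E Y_j+O(n^{-A-1}).
$$
In the second case this proves \eqref{cond}.

In the first case, summation over $k$ gives $f_n'=af_n+\rho$, where
$a(0)=0$, $|a^{(l)}|\le Cng^l$ and $\rho=O(n^{-A})$. Since $Y_L$ vanishes to
order $L$ at $t=0$, both $\rho'(0)$ and $\rho''(0)$ are $O(n^{-\infty})$.
Differentiating the equation at zero, we find
$$
a'(0)=-B_n+O(n^{-\infty}),\qquad a''(0)=-i\,\E S_n^3+O(n^{-\infty}).
$$
Since $g^2|t|\to0$, it follows that ${\rm Re}\,a(t)/t\le-B_n/2$ for large $n$.
Put $\Lambda(t)=\int_0^ta$. Solving the equation gives
$f_n=e^{\Lambda}+O(n^{-A})$, and $|e^\Lambda|\le e^{-u^2/4}$. This proves
\eqref{edge} for $|u|>\log n$.

For $|u|\le\log n$, expand $\Lambda$ and then $\exp(\Lambda+u^2/2)$ by Taylor's
formula to a high fixed order. The $l$-th derivative of $\Lambda$ with respect
to $u$ is $O(g^{l-1}n^{1-l/2})$, which is $O(n^{-3/4-5(l-4)/12})$ for
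$l\ge4$. Also $\alpha_n^2=O(1/n)$. This gives \eqref{edge}.
\end{proof}

Let $H_3(x)=x^3-3x$. For $n^\ep\le R\le n^{1/3}$, Fourier inversion in
\eqref{edge} gives, uniformly in $s=x\sqrt{B_n}$,
\begin{equation}\label{lowd}
\mu_n*K_R(s)=\frac{\varphi(x)}{\sqrt{B_n}}
\Big(1+\frac{\alpha_n}6H_3(x)+\tilde\pi_n(x)\Big)+O(n^{-A}),
\end{equation}
where $\tilde\pi_n$ is a polynomial of the same kind as $\pi_n$.

\begin{lemma}\label{smooth}
As $t\to0$, $\E|\hat Q_n(t)|\to0$ uniformly in $n\ge|t|^{-3}$. For integers
$r\to\infty$, $\E\,\|Q_n*\psi_r\|=O(r^{-\infty})$ uniformly in $n\ge r^3$.
\end{lemma}

\begin{proof}
By \eqref{mono} we may take $n=[\,|t|^{-3}]$ and $n=r^3$, respectively. By
Proposition \ref{low}, $\E|\hat Q_n(t)|=O(n^{-\infty})$ for
$\frac14n^{-1/3}\le|t|\le n^{-1/3}$. This gives the first claim. It also gives
$\sup_s\E|Q_n*\psi_r(s)|=O(n^{-\infty})$, which we integrate over $|s|\le2n$.
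The region $|s|>2n$ contributes at most
$C\,\P\{|S_n|>n\}+\int_{|y|>n}|\psi_r|=O(n^{-\infty})$.
\end{proof}

\section{{\bf Gaussian Domination of Conditional Densities}}

Let $q_n$ be the density of the absolutely continuous part of $Q_n$, and put
$$
b_n(s)=n^{-1/2}\exp\{-0.49\,s^2/(\sigma^2n)\},\qquad
\tilde q_n=q_n\,1_{\{q_n\le\sqrt n\,b_n\}} .
$$

\begin{proposition}\label{dom}
We have $\E\,\|Q_n-\tilde q_n\|=O(n^{-\infty})$. For every $p\ge1$,
$$
\E\int(\tilde q_n/b_n)^p\,b_n\,ds\le C_p .
$$
\end{proposition}

\begin{proof}
Throughout the proof, $A$ is arbitrarily large and may change from line to
line. Let $R$ be the largest power of 2 with $R^3\le n$. Fix an even Schwartz
function $w\ge0$ such that $w\ge1$ on $[-3,3]$ and $\hat w$ is supported in
$[-\frac12,\frac12]$. Then $w_r=w_r*K_r$.

Call $v$ a bump if $|v(y)|\le C_lR^{-1}(1+|y|/R)^{-l}$ for all $l$. A bump
satisfies
$$
b_n*|v|\le Cb_n+O(n^{-\infty}).
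$$
Indeed, only shifts $|y|\le n^{0.4}$ matter. For these,
$b_n(s-y)\le Cb_n(s)$ if $|s|\le n^{0.6}$, and $b_n(s-y)=O(n^{-\infty})$
otherwise. Hence \eqref{lowd} gives
\begin{equation}\label{loc}
\P\{|S_n-s|\le3R\}\le R\,(\mu_n*K_R*w_R)(s)\le CR\,b_n(s)+O(n^{-A}).
\end{equation}

Deleting the first and last $[n^{1/4}]$ summands changes $S_n$ by at most $R$,
except with probability $O(n^{-\infty})$. By Lemma \ref{mix} and \eqref{loc},
there is a random variable $\zeta\ge0$ with $\E\zeta=O(n^{-A})$ such that
$Q_n([s-R,s+R])\le CR\,b_n(s)+\zeta$ for all $s$. If $v$ is a bump, then so is
$y\mapsto\sup_{|z-y|\le R}|v(z)|$. Consequently,
\begin{equation}\label{top}
|Q_n*v|\le Cb_n+C\zeta+O(n^{-\infty}).
\end{equation}

Let $\A\subset[-n,n]$ be a $\G_n$-measurable random set, and let $m\le R$ be a
power of 2. By \eqref{mom}, $|S_m|\le m$ except with probability
$O(m^{-\infty})$. Conditioning on $\G_m$ and using \eqref{d0}, we get
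\begin{align*}
\E\,Q_n(\A)&\le m\,\E\,{\rm Leb}\{y\in\A:|y-(S_n-S_m)|\le m\}
+O(m^{-\infty})\\
&\le m\,\E\,{\rm Leb}\{y\in\A:|y-S_n|\le2m\}+O(m^{-\infty})\\
&\le m^2\,\E\int_\A Q_n*w_m+O(m^{-\infty}).
\end{align*}
Now $w_m=w_m*(K_R+\psi_m+\psi_{2m}+\dots+\psi_{R/2})$, and $w_m*K_R$ is a bump.
Lemma \ref{smooth} and \eqref{top} therefore give
$$
\E\,Q_n(\A)\le Cm^2\,\E\int_\A b_n+O(m^{-A}).
$$

Take for $\A$ the set $\{q_n>2Cm^2b_n\}$ together with a null set carrying the
singular part of $Q_n$, intersected with $[-n,n]$. The first term on the right
is then at most half of the left-hand side. Since
$\P\{|S_n|>n\}=O(n^{-\infty})$, we conclude that
$$
\E\,\big\|Q_n-q_n1_{\{q_n\le\lambda b_n\}}\big\|\le C_A\lambda^{-A}
\qquad(1\le\lambda\le\sqrt n).
$$
The choice $\lambda=\sqrt n$ gives the first assertion. Integration against
$\lambda^{p-2}d\lambda$ gives the second.
\end{proof}

\section{{\bf Square Summability of Characteristic Functions}}

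For independent summands, $|f_n(t)|$ decays geometrically in $n$. The next
statement is our substitute for this fact. It turns the qualitative relation
\eqref{qual} into a summable bound.

\begin{proposition}\label{sq}
For all $t\ne0$, $\ \sum_{n\ge0}|f_n(t)|^2\le C(1+|t|^{-3})$.
\end{proposition}

\begin{proof}
There is an integer $N_0\le C(1+|t|^{-3})$ such that
$$
\E|\hat Q_N(t)|^2\le\tfrac1{400},\qquad 2(2N+1)^2\beta(N)\le1
\qquad(N\ge N_0).
$$
For $|t|\le t_0$, with $t_0$ small, this follows from Lemma \ref{smooth}. For
$|t|\ge t_0$ it follows from \eqref{qual}, because
$|\hat Q_N(t)|\le\|Q_N-Q_N*K_{1/t_0}\|$.

Put $\Sigma(N)=1+2\sum_{n=1}^N|f_n(t)|$. For $N\ge N_0$ and $0\le a,b\le2N$,
consider the $\G_N$-measurable variables
$$
U_{ab}=\exp\{it\,S_{(-a,0]}+it\,S_{(N,N+b]}\}.
$$
By stationarity, $\E\,\hat Q_N(t)U_{ab}=f_{a+b+N}(t)$. By mixing,
$$
|\E\,U_{ab}\overline{U_{a'b'}}|\le
|f_{|a-a'|}(t)|\,|f_{|b-b'|}(t)|+2\beta(N).
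$$
So the absolute row sums of the Gram matrix of $(U_{ab})$ are at most
$\Sigma(2N)^2+1$. Its operator norm is therefore at most $2\Sigma(2N)^2$, and
$$
\sum_{a,b}|f_{a+b+N}(t)|^2\le2\,\Sigma(2N)^2\ \E|\hat Q_N(t)|^2 .
$$
Each $n\in(2N,4N]$ occurs at least $N$ times on the left. Hence
\begin{equation}\label{bes}
\sum_{2N<n\le4N}|f_n(t)|^2\le\frac{\Sigma(2N)^2}{200\,N}.
\end{equation}
By Cauchy's inequality, $\Sigma(4N)\le1.2\,\Sigma(2N)$. For $N=2^jN_0$ this
gives $\Sigma(2N)\le5N_0\cdot1.2^j$. The right-hand side of \eqref{bes} is then
at most $0.72^jN_0$, and it remains to sum over $j\ge0$.
\end{proof}

\section{{\bf Averaging over Sliding Windows}}

Write $n=N+M$ with $1\le M\le n/2$. Define the $\G_N$-measurable variables
$W_j$ and their empirical measure $\ell$ by
$$
W_j=S_{(j-M,0]}+S_{(N,N+j]}\quad(0\le j<M),\qquad
\ell(\cdot)=\frac1M\sum_{j}1_{\{W_j\in\,\cdot\,\}} .
$$

\begin{lemma}\label{slide}
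We have $\mu_n=\E\,(Q_N*\ell)$ and $\E|\hat\ell(t)|^2\le C(1+|t|^{-3})/M$.
\end{lemma}

\begin{proof}
Each $S_N+W_j$ is a sum of $n$ consecutive terms, which gives the first claim.
For $j<k$ we have $W_k-W_j=S_{(N+j,N+k]}-S_{(j-M,k-M]}$, and the two blocks
are separated by at least $N$ indices. Hence
$|\E e^{it(W_k-W_j)}|\le|f_{k-j}(t)|^2+2\beta(N)$. Now sum over $j,k$ and apply
Proposition \ref{sq}.
\end{proof}

To control relative entropy without losing a logarithm, we need an $L^2$ bound
with a Gaussian weight.

\begin{proposition}\label{main}
There are functions $y_n$ and signed measures $\nu_n$ such that
$$
F_n=\Big(1+\frac{\alpha_n}6H_3+y_n\Big)\varphi+\nu_n,\qquad
\int y_n^2\,\varphi=o(1/n),\qquad\|\nu_n\|=O(n^{-4}).
$$
\end{proposition}

\begin{proof}
Let $R$ be the largest power of 2 not exceeding $n^{1/20}$, and let
$T=\lceil3\sqrt{\log n}\,\rceil$. Fix an integer $0\le x<T$. We estimate
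$\mu_n-\mu_n*K_R$ on the set $I_x=\{x\le|s|/\sqrt{B_n}<x+1\}$. All bounds will
be uniform in $x$.

{\it Step 1. Localization.}
Take $M=[\frac n2e^{-x^2/100}]$ and $W^*=\max_j|W_j|$. By \eqref{mom} with a
large $p$,
\begin{equation}\label{W}
\P\{W^*>\sqrt{B_n}\}\le Ce^{-2x^2}.
\end{equation}
Define the random cutoff
$$
\chi(s)=\min\Big\{1,\Big(\frac{|s|+W^*}{\sqrt{B_n}}-x+2\Big)^+\Big\}.
$$
If $|s+W_j|\ge(x-1)\sqrt{B_n}$ for some $j$, then $\chi(s)=1$. By Lemma
\ref{slide}, the measures $\mu_n$ and $\E((\chi Q_N)*\ell)$ therefore coincide
on $\{|s|\ge(x-1)\sqrt{B_n}\}$. Put
$$
\rho=\chi\tilde q_N,\qquad\mu=\E\,(\rho*\ell),\qquad u_x=\mu-\mu*K_R .
$$
By Proposition \ref{dom} and the rapid decay of $K$,
\begin{equation}\label{ux}
\|1_{I_x}\,(\mu_n-\mu_n*K_R-u_x)\|=O(n^{-\infty}).
\end{equation}

{\it Step 2. The gain from averaging.}
Cauchy's inequality and Lemma \ref{slide} give
$$
|\hat\mu(t)|^2\le\frac CM\,(1+|t|^{-3})\ \E|\hat\rho(t)|^2 .
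$$
Let $r$ run over $1,2,4,\dots,R$. The functions $1-\hat K$ and $\hat\psi_r$
have bounded overlap, and their sum is 1 on the support of $1-\hat K_R$. By
Plancherel's formula,
\begin{equation}\label{pl}
\|u_x\|_2^2\le\frac CM\Big(\E\|\rho-\rho*K\|_2^2
+\sum_r r^3\,\E\|\rho*\psi_r\|_2^2\Big).
\end{equation}

{\it Step 3. Interpolation.}
We bound each term of \eqref{pl} by means of
$$
\E\|v\|_2^2\le(\E\|v\|_1)^{1/2}(\E\|v\|_3^3)^{1/2}.
$$
By Young's inequality, the $L^3$ norms that occur are at most $C\|\rho\|_3$.
Apply H\"older's inequality with exponents $10$ and $10/9$ for the measure
$\P\otimes b_N\,ds$. By Proposition \ref{dom},
$$
\E\|\rho\|_3^3\le C\Big(\E\int\chi\,b_N^{29/9}\Big)^{9/10}
\le\frac Cn\,e^{-1.4x^2}.
$$
For the last inequality, note that $b_N\le\sqrt2\,b_n$, that $\chi$ vanishes
for $|s|\le(x-3)\sqrt{B_n}$ outside the event in \eqref{W}, and that
$0.49\cdot2.9>1.4$.

For the $L^1$ norms we use that $\chi$ is Lipschitz with constant
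$B_n^{-1/2}$. This gives
$\|(\chi Q_N)*\psi_r-\chi\,(Q_N*\psi_r)\|\le Cr/\sqrt n$, and similarly with
$K$ in place of $\psi_r$. Put $n'=[n/2]$. By Proposition \ref{dom} and
\eqref{mono}, the bound \eqref{pl} becomes
\begin{equation}\label{hi}
\|u_x\|_2^2\le C\eta_n\,n^{-3/2}e^{-0.69x^2},
\end{equation}
where
$$
\eta_n=\Big(\E\|Q_{n'}-Q_{n'}*K\|+\frac1{\sqrt n}\Big)^{1/2}
+\sum_r r^3\Big(\E\|Q_{n'}*\psi_r\|+\frac r{\sqrt n}\Big)^{1/2}.
$$
By \eqref{qual}, each expectation here tends to zero. Lemma \ref{smooth}
allows us to use dominated convergence in $r$, and $R^{7/2}n^{-1/4}\to0$.
Hence $\eta_n\to0$.

{\it Step 4. Conclusion.}
Put $y_n(z)=\tilde\pi_n(z)+\sqrt{B_n}\,u_x(z\sqrt{B_n})/\varphi(z)$ for
$x\le|z|<x+1$, and $y_n(z)=0$ for $|z|\ge T$. By \eqref{hi},
$$
\int y_n^2\,\varphi\le Cn^{-3/2}
+\frac{C\eta_n}n\sum_{x\ge0}e^{(x+1)^2/2-0.69x^2}=o(1/n).
$$
By \eqref{lowd} and \eqref{ux}, the remainder $\nu_n$ has norm $O(n^{-4})$ on
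$(-T,T)$. Outside this interval, $F_n$ has mass $O(n^{-4})$ by \eqref{loc} and
\eqref{mom}, since $0.49\cdot9>4$. The same holds for $(1+|H_3|)\varphi$.
\end{proof}

\section{{\bf Proof of Theorem 1.3 and its Refinement}}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\sqrt n\,\alpha_n\to\kappa/\sigma^3$ and
$\int|H_3|\varphi=\sqrt{2/\pi}\,(1+4e^{-3/2})$. So \eqref{tv} follows at once
from Proposition \ref{main}.

Let $p$ be the density of $F_n$. By the same proposition, $p/\varphi=1+y+z$,
where
$$
\sqrt n\,y\to\frac{\kappa}{6\sigma^3}H_3\ \text{ in }L^2(\Phi),\qquad
\int|z|\varphi=O(n^{-4}).
$$
The set $G=\{|z|>1/n\}$ has $\Phi(G)=O(n^{-3})$. Cauchy's inequality then
gives $F_n(G)=O(n^{-2})$. Write
$$
D(S_n)=\int L(y+z)\,\varphi,\qquad L(v)=(1+v)\log(1+v)-v .
$$
We have $0\le L(v)\le v^2$ for $v\ge-1$, and $L(v)\sim v^2/2$ as $v\to0$. The
functions $\sqrt n\,(y+z)1_{G^c}$ converge in $L^2(\Phi)$ to
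$\kappa H_3/(6\sigma^3)$. By Vitali's convergence theorem,
$$
n\int_{G^c}L(y+z)\,\varphi\ \to\ \frac{\kappa^2}{72\sigma^6}\int H_3^2\,\varphi
=\frac{\kappa^2}{12\sigma^6}.
$$
On $G$ we use the pointwise bound
$$
L(y+z)\,\varphi\le\varphi+p\log^+\frac p{n\sqrt{B_n}}
+\Big(C\log n+\frac{x^2}2\Big)p .
$$
By \eqref{mono}, the integral of the middle term is at most $\delta(n)$. By
H\"older's inequality and \eqref{mom}, the other two terms contribute
$O(n^{-3/2})$. This proves \eqref{ent}.
\end{proof}

The coefficient $\delta(n)$ entered only in the last step. Thus we have proved
a little more.

\begin{theorem}
Let $X_0$ have moments of all orders, and let
$\beta(n)+\delta_0(n)=O(n^{-\infty})$. Then \eqref{tv} holds. If in addition
$\delta(n)=o(1/n)$, then \eqref{ent} holds.
\end{theorem}

Let us check the two claims about $\delta(n)$ made in the Introduction. If
$q_m\le C$, then $q_n\le C$ for all $n\ge m$, because $Q_n$ is an average of
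translates of $Q_m$. So $\delta(n)=0$ for large $n$. For i.i.d.\ summands with
density $p$ of finite entropy, use the median decomposition
$p=\frac12p_0+\frac12p_1$ of [B-C-G2], in which $p_0\le C$. Then
$q_n\le C+2^{-n}p_1^{*n}$, and for large $n$
$$
\delta(n)\le2^{1-n}\int p_1^{*n}\log^+p_1^{*n}\le2^{1-n}\int p_1\log^+p_1 .
$$

\section{{\bf Examples}}

The following examples show the role of the hypotheses. We use the elementary
bound
\begin{equation}\label{test}
D(S_n)\ge a\log(a/b)-a\qquad\text{if }\ \mu_n(I)\ge a\ge b\ge\gamma_n(I).
\end{equation}
Below, $\xi_k$ and $\zeta_k$ are standard normal, the $L_j$ are i.i.d.\
nonnegative integers, and all these variables are independent. The intervals
$[j,j+L_j)$ will be called covering intervals.

\begin{example}[The mixing rate in Theorem 1.2]
Let $\P\{L_0=0\}>0$ and $\P\{L_0\ge l\}=1/(l\log^2l)$ for large $l$. Let
$\eta_k=0$ if $k$ lies in a covering interval, and $\eta_k=1$ otherwise. Then
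$\E\eta_0>0$. Put
$$
X_k=\eta_k\xi_k+\zeta_k-\zeta_{k-1}.
$$
The probability that an interval with $j\le0$ reaches $n$ is asymptotic to
$1/\log n$. Hence $\beta(n)=O(1/\log n)$. Also $h(P_1)\ge h(\varphi)$. Given
$(\eta_k)$, the sum $S_n$ is normal with variance $2+\eta_1+\dots+\eta_n$, so
\eqref{nec} holds by the ergodic theorem. But
$\P\{|S_n|\le1\}\ge c/\log n$, and \eqref{test} gives $\liminf D(S_n)>0$.
\end{example}

\begin{example}[Finite entropy does not give the rate $1/n$]
Let $\P\{L_0=l\}=2^{-l}$ for $l\ge1$. Put $\lambda(l)=2^l\,l^{-3/2}$ if $l$ is
a power of 2, and $\lambda(l)=0$ otherwise. Let
$X_k=\xi_k\exp\{-\sum\lambda(L_j)\}$, where the sum is over the intervals
covering $k$. All moments are finite, $\beta(n)$ decays exponentially, and
$$
\E\,h(Q_1)\ge h(\varphi)-\E L_0\lambda(L_0)>-\infty .
$$
With probability of order $n4^{-n}$, a single interval of length $2n$ covers
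$[1,n]$. Applying \eqref{test} to $I=\{|s|\le\sqrt n\,e^{-\lambda(2n)}\}$, we
get $D(S_n)\ge c/\sqrt n$ for large powers $n$ of 2.
\end{example}

\begin{example}[Conditioning on the past only]
Let $X_k=\ep_k+\theta\ep_k'+\zeta_k-\zeta_{k-1}$, with independent symmetric
signs $\ep_k,\ep_k'$. This sequence is 1-dependent, $P_1$ has a bounded
density, and $f_n(t)=(\cos t\,\cos\theta t)^ne^{-t^2}$. For rational $\theta$,
the second half of \eqref{nec} fails although the first half holds. For
irrational $\theta$, Theorem 1.2 applies. However,
$\|\mu_n-\gamma_n\|\ge|f_n(\pi k)|-e^{-B_n}$ for every integer $k\ge1$. So for a
suitable Liouville number $\theta$, the convergence is arbitrarily slow along
a subsequence.
\end{example}

\begin{example}[Stationarity]
Let $(X_1,\dots,X_n)$ have density
$(2\pi)^{-n}(1+\cos(x_1+\dots+x_n))$ on $[-\pi,\pi]^n$. Any $n-1$ of the
variables are independent, so the row is 1-dependent. The density of each
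variable given the others is at most $1/\pi$. Nevertheless
$\E\cos S_n=\frac12$, so $\liminf\|F_n-\Phi\|_{\rm TV}\ge\frac12$.
\end{example}

\end{document}
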